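\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cp}{{\mathbb C}{\mathbb P}}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\An}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\conj}{\operatorname{conj}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\FS}{\mathrm{FS}}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title[On imaginary rational curves]{On imaginary rational curves through real points of a plane cubic}
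\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in all sufficiently large degrees no real configuration of points on a given
smooth plane cubic is maximal for the enumeration of rational curves.
Up to an exponential factor, the imaginary curves through any such configuration are as numerous
as all the complex ones.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some background}
Through $3d-1$ generic points of $\cp^2$ one can draw finitely many rational curves of degree $d$.
Their number $N_d=1,1,12,620,\dots$ is given by Kontsevich's recursion \cite{KM}.
Suppose that the configuration of points is {\em real}, i.e.\ invariant under the complex conjugation $\conj$.
Then some of the curves are real, while the others, which we call {\em imaginary},
split into conjugate pairs. The sizes of the two groups depend on the configuration.

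Much is known about the real group. Welschinger \cite{W} bounded it from below by an invariant
signed count. Using Mikhalkin's tropical correspondence \cite{Mik05}, Itenberg, Kharlamov and
Shustin \cite{IKS} showed that if all the points are real, then this bound is
$\exp(3d\log d+O(d))$. The number $N_d$ has the same order of growth. So real curves are always abundant.

One may ask whether imaginary curves have to be present at all.
This is an instance of Fulton's question \cite[\S 7.2]{F} on how many solutions of an enumerative problem
can be real. A configuration without imaginary solutions is called {\em maximal}.
Maximal configurations exist for the $3264$ conics tangent to five conics \cite{RTV},
for Schubert problems on Grassmannians \cite{V}, for conics meeting linear subspaces \cite{BP},
and for the $12$ rational cubics through $8$ points \cite{DK}.
For rational plane curves of higher degree the question is discussed in \cite[Remark 3.7]{So} and \cite{BP}.

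The earlier result closest to ours is due to Itenberg and Mikhalkin \cite[\S 2.4]{IM}.
From the invariance of the Block--G\"ottsche count they deduced that every generic tropical configuration lies on
a rational tropical curve with large vertex multiplicities. As a consequence, a configuration of real points
that is close enough to the tropical limit is not maximal if $d\ge 7$.
In this limit the problem splits into binomial equations, and imaginary solutions are visible
as roots of unity. No such splitting is available for points in an arbitrary position.

In this paper we treat {\em all} configurations that lie on a given smooth real cubic $E$.
They form a family of dimension $3d-1$, and the complex count for a generic member is still $N_d$.
The points may be real or conjugate in pairs, and they may be spread along $E$ or clustered in any way.
We show that for large $d$ every such configuration lies on at least $(3d)!/K^d$ imaginary rational curves,
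where $K$ depends only on $E$. In particular, none of them is maximal.

The proof has two parts. First, when the points move along $E$, all $N_d$ curves move
with bounded speed as currents, no matter what singularities they acquire on the way.
Second, we use theta functions to build a rational curve that winds about $d/3$ times
around $E$, very close to it, in a direction that is not preserved by $\conj$.
It meets $E$ near most of the prescribed points, and it is so far from being real that it
cannot become real while its intersection points are brought to their exact places.

We do not settle Fulton's question for $N_d$ in full: our argument does not apply to
configurations far from a cubic, and our bound on the degree depends on $E$. See Remark \ref{limits}.

Several ingredients have a history. Rational curves with prescribed intersection with a cubic
were studied by Xu \cite{X}, and Koll\'ar \cite{Ko} placed real point conditions on an elliptic curve
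in a problem about space curves. Describing the deformations of a curve by $1$-forms with
logarithmic poles is classical; for points on a toric boundary compare \cite{KO} and \cite{Mik17}.
The device of gaining a factorial by permuting the branches through a multiple point is taken from \cite{IKS}.

\subsection{Rational curves and their traces on a cubic}
Throughout the paper $E=\{s=0\}\subset\cp^2$ is a fixed non-singular cubic given by a real form $s$.
Let $V_d$ be the closure of the locus of irreducible rational curves in the projective space of all
plane curves of degree $d$. It is irreducible of dimension $3d-1$ and of degree $N_d$.

All components of a curve $C\in V_d$ are rational, so $C$ does not contain $E$. Hence the map
$$
r:V_d\to|\OO_E(d)|\cong\cp^{3d-1},\qquad r(C)=C\cdot E,
$$
is a linear projection whose center is disjoint from $V_d$. Thus $r$ is finite of degree $N_d$.
The {\em multiplicity} of $C$ is the local degree of $r$ at $C$, i.e.\ the number of points of a generic
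nearby fiber that are close to $C$. The multiplicities in each fiber add up to $N_d$.

A configuration $\X$ of $3d-1$ distinct points of $E$ is contained in a unique divisor
$D\in|\OO_E(d)|$, and the curves of $V_d$ passing through $\X$ form the fiber $r^{-1}(D)$.
If $\X\subset E$ is generic, this fiber consists of $N_d$ irreducible curves of multiplicity $1$.

\subsection{Labelled curves}\label{labelled}
Put
$$
\PP_d=\Big\{p=(p_1,\dots,p_{3d})\in E^{3d}\ :\ \sum p_i\in|\OO_E(d)|\Big\}.
$$
Let $t$ be a flat coordinate on $E$; distances on $E$ are measured by $|dt|$.
By Abel's theorem $\PP_d$ is a complex torus of dimension $3d-1$, given by the equation $\sum t(p_i)=\mathrm{const}$.
The {\em length} of a path in $\PP_d$ is the sum of the lengths of the $3d$ paths traced by the points $p_i$.

A {\em labelled curve} is a collection $(f,z_1,\dots,z_{3d})$, considered up to reparameterization, where
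$f:\cp^1\to\cp^2$ is a map of degree $d$ birational onto its image and $f^*E=\sum z_i$.
The points $z_i$ are allowed to coincide.
The space $\MM_d$ of labelled curves is finite and flat over the $(3d-1)$-dimensional manifold of such maps $f$,
so it has pure dimension $3d-1$. The evaluation map
$$
\ev:\MM_d\to\PP_d,\qquad (f,z_1,\dots,z_{3d})\mapsto(f(z_1),\dots,f(z_{3d})),
$$
has finite fibers because $r$ does. As $\PP_d$ is smooth of the same dimension, the map $\ev$ is {\em open}.

We fix a dense Zariski open subset $\PP_d^\circ\subset\PP_d$ such that for $p\in\PP_d^\circ$ the points $p_i$ are distinct
and $\ev^{-1}(p)$ is identified with $r^{-1}(\sum p_i)$, and such that $\ev$ is an unramified $N_d$-sheeted covering
over $\PP_d^\circ$.

\section{Imaginary curves through points of a cubic}

\subsection{Definitions}
We use the standard Hermitian norm on $\C^3$ and the Fubini--Study metric on $\cp^2$,
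normalized by $|f'|_\FS=|f\wedge f'|/|f|^2$. A curve of degree $d$ has area $\pi d$.
We denote a map to $\C^3\setminus\{0\}$ and the induced map to $\cp^2$ by the same letter.

\begin{defn}
The {\em depth} of a point $[Z]\in\cp^2\setminus E$ is
$$
\rho([Z])=-\log\frac{|s(Z)|}{|Z|^3}.
$$
A {\em test form} is a smooth real $2$-form $\varphi$ with compact support in $\cp^2\setminus E$
such that $\conj^*\varphi=\varphi$. We put
$$
\|\varphi\|=\sup e^{-\rho}|d\varphi|,\qquad \langle C,\varphi\rangle=\int_C\varphi .
$$
\end{defn}

The depth is invariant under $\conj$, and $e^{-\rho}|d\rho|$ is bounded.
By the Poincar\'e--Lelong formula, $\langle C,\varphi\rangle$ is a continuous function of $C\in V_d$.
Since $\conj$ reverses the orientation of complex curves, we have
$\langle\conj C,\varphi\rangle=-\langle C,\varphi\rangle$. Therefore
\begin{equation}\label{test}
\text{a curve $C$ with $\langle C,\varphi\rangle\ne0$ is imaginary.}
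\end{equation}

\subsection{Non-maximality}
Here is the main result of the paper.

\begin{theorem}\label{main}
Let $E\subset\cp^2$ be a non-singular real cubic. There exist numbers $d_0$ and $K$, depending only on $E$,
such that for every $d\ge d_0$ and every divisor $D\in|\OO_E(d)|$ the total multiplicity of the imaginary
curves in $r^{-1}(D)$ is at least
$$
\frac{(3d)!}{K^d}.
$$
\end{theorem}

Theorem \ref{main} is proved in Section \ref{proof}. Note that $N_d\le(3d)!$, see \cite[\S1]{IKS}.
So the bound is at least $N_d/K^d$.

Let us call a configuration of $3d-1$ points in $\cp^2$ {\em regular} if it lies on exactly $N_d$ curves of $V_d$.
Generic configurations in the plane are regular, and so are generic configurations on $E$.

\begin{cor}\label{nonmax}
Let $d\ge d_0$, and let $\X_0$ be any real configuration of $3d-1$ distinct points of $E$,
with any number of conjugate pairs. Then every regular real configuration in $\cp^2$ sufficiently close to $\X_0$
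lies on at most
$$
N_d-(3d)!/K^d
$$
real rational curves of degree $d$. In particular, no configuration on $E$ is maximal.
\end{cor}

\begin{proof}
The curves of degree $d$ through $\X_0$ form a linear space of codimension $3d-1$.
It meets $V_d$ in the finite set $r^{-1}(D)$, and the local intersection numbers are the multiplicities defined above.
These numbers are conserved under a small perturbation of the linear space.
A curve close to an imaginary one is imaginary.
\end{proof}

\begin{cor}
Let $\X$ be a regular configuration of $3d-1$ real points of $E$.
Then both the number of real and the number of imaginary rational curves of degree $d$ through $\X$ are
$\exp(3d\log d+O(d))$ as $d\to\infty$, uniformly in $\X$.
\end{cor}

\begin{proof}
Both numbers are at most $N_d\le (3d)!$. For imaginary curves apply Theorem \ref{main}.
The number of real curves does not change if we perturb $\X$ to a generic configuration of real points in the plane.
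By \cite{W} it is at least the Welschinger invariant $W_d$, and $\log W_d=3d\log d+O(d)$ by \cite{IKS}.
\end{proof}

Some restriction on the degree is necessary: eight generic real points carrying $12$ real rational cubics
lie on a non-singular real cubic.

\subsection{The speed of rational curves}
We start with a bound for the total length of the images of concentric circles.
Write $w=\log z\in\C/2\pi i\Z$ and $\partial=d/dw=z\,d/dz$. Denote by $d^2w$ the Lebesgue measure on this cylinder.

\begin{lem}\label{length}
There is an absolute constant $K_0$ such that for every map $f:\cp^1\to\cp^2$ of degree $d\ge 1$ we have
$$
\int|\partial f|_\FS\,d^2w\le K_0\,d .
$$
\end{lem}

\begin{proof}
Write $f=\sum_{k=0}^dc_kz^k$ with $c_k\in\C^3$. The convex piecewise linear function
$\max_k(\log|c_k|+k\operatorname{Re}w)$ of $\operatorname{Re}w$ has at least one and at most $d$ corners.
Let $\ell$ be the distance from $\operatorname{Re}w$ to the nearest corner.

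The part of the cylinder where $\ell\le2$ has measure at most $8\pi d$.
Since $\int|\partial f|_\FS^2\,d^2w=\pi d$, the Cauchy--Schwarz inequality shows that this part contributes at most $\sqrt8\,\pi d$.

Let $\ell>2$, and let $c_kz^k$ be the largest term at $z$. It remains the largest when $\operatorname{Re}w$ is changed by $\pm\ell$.
Hence $|c_jz^j|\le e^{-\ell|j-k|}|c_kz^k|$ for all $j$. This gives $|f|\ge\frac12|c_kz^k|$ and
$|\partial f-kf|=O(e^{-\ell})|c_kz^k|$. So
$$
|\partial f|_\FS\le|\partial f-kf|/|f|=O(e^{-\ell}),
$$
and this part contributes $O(1)$ for each corner.
\end{proof}

\begin{prop}\label{speed}
There is a constant $K_1$, depending only on $E$, with the following property.
Let $p(\lambda)$, $0\le\lambda\le1$, be a piecewise smooth path of length $L$ in $\PP_d^\circ$, and let $C_\lambda$ be any of its
lifts to $\MM_d$. Then for every test form $\varphi$
$$
|\langle C_1,\varphi\rangle-\langle C_0,\varphi\rangle|\le K_1\,d\,\|\varphi\|\,L .
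$$
\end{prop}

\begin{proof}
Let $\Omega$ be the meromorphic $2$-form on $\cp^2$ with a simple pole along $E$ and residue $dt$.
It has no zeros, and the ratio $|\Omega|/e^\rho$ is bounded above and below by positive constants.
Locally in $\lambda$ we parameterize $C_\lambda$ by a smooth family of maps $f$. Denote the derivative in $\lambda$ by a dot.
Then
$$
\eta=\Omega(\dot f,df)
$$
is a meromorphic $1$-form on $\cp^1$ with at most simple poles at the points $z_i$.

To find the residues, take local coordinates $(t,y)$ near $p_i$ with $E=\{y=0\}$ and $\Omega=(1+O(y))\,dy\wedge dt/y$.
The residue of $\eta$ at $z_i$ is $\dot y\,t'/y'-\dot t$, where the prime is the derivative along $\cp^1$.
As $y$ vanishes at $z_i$ for all $\lambda$, we have $\dot y=-y'\dot z_i$. So the residue is $-c_i$, where
$c_i=\frac{d}{d\lambda}t(p_i)$. A $1$-form on $\cp^1$ with simple poles is determined by its residues, hence
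$$
\eta=-\sum_{i=1}^{3d-1}c_i\,d\log\frac{z-z_i}{z-z_{3d}} .
$$
We apply Lemma \ref{length} to each summand, in a coordinate in which its poles are $0$ and $\infty$, and get
\begin{equation}\label{etabound}
\int_{\cp^1}|\eta|\,|df|_\FS\le K_0\,d\sum_i|c_i| .
\end{equation}
Here the integrand is the density $|\eta/dz|\,|f'|_\FS\,d^2z$, which does not depend on the local coordinate $z$.

By Cartan's formula
$$
\frac{d}{d\lambda}\langle C_\lambda,\varphi\rangle=\int_{\cp^1}d\varphi(\dot f,f',if')\,d^2z .
$$
The integrand depends only on the component $\dot f^\perp$ of $\dot f$ orthogonal to the complex line spanned by $f'$.
Up to a constant factor, it is bounded by $\|\varphi\|\,e^\rho\,|\dot f^\perp|_\FS\,|f'|_\FS^2$.
On the other hand, $|\eta/dz|$ is comparable to $e^\rho\,|\dot f^\perp|_\FS\,|f'|_\FS$.
Thus the integrand is at most a constant times $\|\varphi\|\,|\eta/dz|\,|f'|_\FS$.
It remains to use \eqref{etabound} and to integrate over $\lambda$.
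\end{proof}

\begin{rem}\label{limits}
This is where the cubic is essential. The deformation of the curve is governed by the residues of $\eta$,
and all of them are prescribed by the motion of the points. For points off the cubic the intersection of the curve with $E$
is free, and we have no bound for the residues. Our constants also deteriorate when $E$ degenerates,
so Theorem \ref{main} does not contain the result of \cite{IM} on the tropical limit.
Finally, we do not prove that the imaginary curves make up a positive proportion of all curves.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Reduction to the existence of one curve}
The theorem is a consequence of Proposition \ref{speed} and of the following statement.

\begin{prop}\label{spiral}
There are positive constants $c$ and $K_2$, depending only on $E$, with the following property.
For every $\delta>0$ there are a finite set $\NN\subset E$ and a number $d_1$ such that for every $d\ge d_1$ and every $p\in\PP_d$
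one can find a labelled curve $(f,z_1,\dots,z_{3d})\in\MM_d$, a set $I\subset\{1,\dots,3d\}$ and a test form $\varphi$
subject to these conditions.
\begin{enumerate}
\item We have $|I|\ge3d-40d^{3/4}$, and the points $z_i$, $i\in I$, are distinct.
\item For $i\in I$ we have $f(z_i)\in\NN$ and $\dist(f(z_i),p_i)\le\delta$.
\item We have $\|\varphi\|\le K_2/d$ and $\int f^*\varphi\ge c\,d$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{spiral}]
Take $\delta=c/(28K_1K_2)$. Choose $p\in\PP_d$ with $\sum p_i=D$, and apply the proposition.
Let $p'=\ev(f,z_1,\dots,z_{3d})$.

Let $\Gamma$ be the group of permutations of $I$ that preserve the function $i\mapsto f(z_i)$.
This function takes at most $|\NN|$ values, so for large $d$
$$
|\Gamma|\ge\frac{|I|!}{|\NN|^{|I|}}\ge\frac{(3d)!}{K^d},
$$
where $K$ depends only on $E$. Since $f$ is birational onto its image, permuting the labels by $\Gamma$
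produces $|\Gamma|$ distinct points of $\MM_d$, all lying over $p'$. The map $\ev$ is open. Hence there is a point
$p''\in\PP_d^\circ$, as close to $p'$ as we wish, over which there are at least $|\Gamma|$ curves $C$ with
$\langle C,\varphi\rangle\ge\frac34cd$.

Let $\tilde p\in\PP_d^\circ$ be close to $p$. Join $p''_i$ to $\tilde p_i$ by a shortest segment in $E$, for each $i$.
The total length is at most $3\delta d+O(d^{3/4})$. The sum of the corresponding vectors is a period of $E$.
Subtracting it from one of the vectors at most doubles the total length and yields a path in $\PP_d$.
The complement of $\PP_d^\circ$ has real codimension at least two. So for large $d$ we can join $p''$ to $\tilde p$
inside $\PP_d^\circ$ by a path of length at most $7\delta d$.

Lifting this path gives a bijection between the two fibers. By Proposition \ref{speed} it changes
$\langle C,\varphi\rangle$ by at most $7K_1K_2\delta d=\frac14cd$. Thus at least $|\Gamma|$ curves over $\tilde p$ satisfy
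$\langle C,\varphi\rangle\ge\frac12cd$. Letting $\tilde p$ tend to $p$, we see that the curves of $r^{-1}(D)$ satisfying this inequality have
total multiplicity at least $|\Gamma|$. By \eqref{test} they are imaginary.
\end{proof}

The rest of the section is the proof of Proposition \ref{spiral}. We assume that $d$ is large.
The constants in the symbols $O(\cdot)$, $\lesssim$ and $\asymp$ may depend on $E$ and $\delta$, but not on $d$, $p$ or the
parameter $u$ introduced below.

\subsection{An oblique cylinder over the cubic}
The involution $\conj_*$ of $H_1(E;\Z)$ has eigenvalues $1$ and $-1$. Choose a primitive class $\gamma$ with
$$
\conj_*\gamma\ne\pm\gamma .
$$
Present $E$ as $\C^\times/q^\Z$, with $q=e^{2\pi i\tau}$ and $\operatorname{Im}\tau>0$, so that the circles $|z|=\mathrm{const}$ have class $\gamma$.
Fractional powers of $q$ are defined by means of $\tau$. Put $a=\pi\operatorname{Im}\tau$ and write
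$$
w=\log z=2ax+i\vartheta .
$$
The substitution $z\mapsto qz$ decreases $x$ by $1$. So $x\bmod 1$ is a function on $E$, and
$\omega=dx\wedge d\vartheta/2\pi$ is the flat area form on $E$ of total area $1$. The distance between points of $\C^\times$ is measured by $|dw|$.

Any two line bundles of degree $3$ on $E$ differ by a translation. Therefore, after rescaling $z$,
the embedding $E\subset\cp^2$ is given by the vector of theta functions
$$
\theta(z)=\sum_{k\in\Z}q^{k^2/6}z^ke_k ,
$$
where $e_0,e_1,e_2$ is a basis of $\C^3$ and $e_{k+3}=e_k$. We have $\theta(qz)=q^{-3/2}z^{-3}\theta(z)$ and
\begin{equation}\label{term}
|q^{k^2/6}z^k|=\exp\Big(3ax^2-\frac a3(k-3x)^2\Big).
\end{equation}
Since $E$ is non-singular and embedded, the vectors $\theta$, $\theta\wedge\partial\theta$ and $\nabla s(\theta)$ do not vanish.
The quasi-periodicity implies that
\begin{equation}\label{sizes}
\begin{gathered}
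|\theta|\asymp e^{3ax^2},\qquad |\theta\wedge\partial\theta|\asymp|\nabla s(\theta)|\asymp e^{6ax^2},\\
|\partial\theta|\lesssim(1+|x|)\,e^{3ax^2}.
\end{gathered}
\end{equation}

Consider the annulus $\An=\{0\le x\le d/3\}$. For a scalar or vector function $h$, continuous on $\An$ and holomorphic inside, put
$$
\|h\|_m=\sup_\An|h|\,e^{-max^2},\qquad m=3,\,9 .
$$
The next lemma says that we may push $\theta|_\An$ off the cubic so that the equation of the cubic
takes any sufficiently small prescribed value.

\begin{lem}\label{push}
If $\|Q\|_9\le d^{-5}$, then there is a map $F:\An\to\C^3$, continuous on $\An$, holomorphic inside and depending continuously on $Q$, such that
$$
s(F)=Q,\qquad\|F-\theta\|_3\lesssim d^2\|Q\|_9 .
$$
\end{lem}

\begin{proof}
We first solve the linear equation $ds_\theta(h)=R$. The kernel of $ds_\theta$ is spanned by $\theta$ and $\partial\theta$.
The smooth vector $\nu=\overline{\nabla s(\theta)}/|\nabla s(\theta)|^2$ satisfies $ds_\theta(\nu)=1$. Hence
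$$
\partial\nu/\partial\bar w=\alpha\,\theta+\beta\,\partial\theta
$$
for some smooth functions $\alpha$ and $\beta$. Under $z\mapsto qz$ both $\nu$ and $\partial\nu/\partial\bar w$ are multiplied by
the holomorphic factor $q^3z^6$, so both are $O(e^{-6ax^2})$. By \eqref{sizes} we have
$|\beta|\lesssim e^{-9ax^2}$ and $|\alpha|\lesssim d\,e^{-9ax^2}$ on $\An$.

The Cauchy transform on the cylinder,
$$
Tg(w)=\frac1{2\pi}\int_\An\coth\frac{w-w'}2\;g(w')\,d^2w',
$$
takes bounded functions to continuous ones. It satisfies $\partial(Tg)/\partial\bar w=g$ and $\sup|Tg|\lesssim d\,\sup|g|$.
Therefore
$$
SR=R\,\nu-T(R\alpha)\,\theta-T(R\beta)\,\partial\theta
$$
is holomorphic inside $\An$, and we have $ds_\theta(SR)=R$ and $\|SR\|_3\lesssim d^2\|R\|_9$.

Since $s(\theta)=0$, we can write $s(\theta+h)=ds_\theta(h)+N(h)$, where $N$ consists of the terms quadratic and cubic in $h$. For
$\|h\|_3,\|h'\|_3\le1$ we have
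$$
\|N(h)-N(h')\|_9\lesssim(\|h\|_3+\|h'\|_3)\,\|h-h'\|_3 .
$$
So $R\mapsto Q-N(SR)$ maps the ball $\|R\|_9\le2d^{-5}$ to itself and has Lipschitz constant $O(1/d)$.
Its fixed point $R$ depends continuously on $Q$ and satisfies $\|R\|_9\le2\|Q\|_9$. We put $F=\theta+SR$.
\end{proof}

\subsection{Placing the intersection points}
The positions of the zeros of $Q$ along the annulus determine the depth of $F$.
We arrange them so that the depth first grows slowly and then falls quickly.

Fix, once and for all, a smooth function $g\ge0$ on $[0,\frac13]$, a number $\kappa>0$ and two closed intervals $J,J'\subset(0,\frac13)$ such that
\begin{itemize}
\item $g$ vanishes near $0$ and near $\frac13$, and $|g''|\le a$;
\item $g'=\kappa$ in a neighborhood of $J$, and $g'=-100\kappa$ in a neighborhood of $J'$;
\item $g^{-1}(g(J))=J\cup J'$ and $|J'|=|J|/100>0$.
\end{itemize}
A small multiple of a bump function with two suitable linear pieces will do. These data do not depend on $\delta$. Put
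$$
G(x)=d^2g(x/d)+ad^{3/2},\qquad\ell(x)=\min(x,\,d/3-x).
$$
Note that
\begin{equation}\label{Gbound}
ad^{3/2}\le G(x)\le ad^{3/2}+\frac a2\,\ell(x)^2 .
\end{equation}

The function $B(x)=9ax^2-G(x)$ satisfies $17a\le B''\le19a$, and $B'$ increases from $0$ to $6ad$ on $[0,d/3]$.
Define $\xi_1<\dots<\xi_{3d}$ by
$$
B'(\xi_i)=2a\big(i-\tfrac12\big).
$$
Then $\frac2{19}\le\xi_{i+1}-\xi_i\le\frac2{17}$. Let $I$ be the set of indices $i$ with $\ell(\xi_i)\ge2d^{3/4}$.
It omits at most $40d^{3/4}$ indices.

Choose $40$ pairwise disjoint finite sets $\NN_0,\dots,\NN_{39}\subset E$, each of them $\delta$-dense, and let $\NN$ be their union.
For every $i$ pick a point $p_i^*\in\NN_{i\bmod40}$ within distance $\delta$ of $p_i$. Pick its lift $\zeta_i\in\C^\times$ so that
$x_i=x(\zeta_i)$ satisfies $|x_i-\xi_i|\le\frac12$.
If $i\ne j$ are congruent modulo $40$, then $|x_i-x_j|>3$. Otherwise $p_i^*$ and $p_j^*$ are different points of the finite set $\NN$.
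Thus the mutual distances of the points $\zeta_i$ are bounded below by a positive constant.
Also, any interval of length $1$ contains $O(1)$ of the numbers $x_i$.

We allow a small correction of these points. Let $u=(u_i)$ be a vector with $|u_i|\le1/d$ for $i\in I$ and $u_i=0$ for $i\notin I$. Put
$$
b_i=\zeta_ie^{u_i},\qquad Q(z)=e^{-ad^{3/2}}\prod_{i=1}^{3d}\Big(1-\frac z{b_i}\Big),
$$
$$
P(x)=9ax^2+ad^{3/2}-2a\sum_{i=1}^{3d}\max(x-x_i,\,0).
$$
The function $P$ does not depend on $u$.

\begin{lem}
Let $\Delta(z)=\min\big(1,\min_i\dist(z,b_i)\big)$. On $\An$ we have
\begin{equation}\label{Qsize}
|Q(z)|\asymp e^{9ax^2-P(x)}\,\Delta(z),
\end{equation}
\begin{equation}\label{PG}
P'=G'+O(1),\qquad P=G+O(d).
\end{equation}
\end{lem}

\begin{proof}
We have
$$
|1-z/b_i|=e^{2a\max(x-x(b_i),\,0)}\,|1-(z/b_i)^{\pm1}|,
$$
with the sign chosen so that $|z/b_i|^{\pm1}\le1$.
Replacing $x(b_i)$ by $x_i$ changes the product of the exponentials by a bounded factor, since $\sum|u_i|\le3$.
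The last factor is comparable to $\min(1,\dist(z,b_i))$ and equals $1+O(e^{-2a|x-x_i|})$. The points $b_i$ are uniformly separated,
so the product of these factors is comparable to $\Delta(z)$. This proves \eqref{Qsize}.

The number of indices with $x_i<x$ is $B'(x)/2a+O(1)$. Hence $P'=18ax-B'+O(1)=G'+O(1)$ away from the points $x_i$.
Since $P(0)=G(0)+O(1)$, we get \eqref{PG}.
\end{proof}

By \eqref{Gbound}, \eqref{Qsize} and \eqref{PG}, we have $\|Q\|_9\le\exp(-ad^{3/2}+O(d))$.
So Lemma \ref{push} provides a map $F=\sum_{k\in\Z}F_kz^k$, depending continuously on $u$, with
\begin{equation}\label{Fclose}
s(F)=Q,\qquad\|F-\theta\|_3\le e^{-3d}.
\end{equation}

\subsection{Closing the annulus to a rational curve}
We truncate the Laurent series of $F$ and set
$$
f(z)=\sum_{k=0}^dF_kz^k+v_0+v_1z+q^{d^2/6}z^d\,v_\infty .
$$
The vectors $v_0,v_1,v_\infty\in\C^3$ depend only on $E$ and on $d\bmod3$. They are chosen as follows. Consider the entire functions
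$$
\Theta_\infty(\zeta)=v_\infty+\sum_{j\ge0}q^{j^2/6}\zeta^je_{d-j},\qquad
H(z)=v_1+\sum_{j\ge1}q^{j^2/6}z^{j-1}e_j,
$$
$$
\Theta_0(z)=v_0+e_0+zH(z).
$$
The image of an entire curve has measure zero in $\C^3$ and in $\cp^2$. So we may choose $v_\infty$ and $v_1$ so that $\Theta_\infty$ and $H$ have no zeros.
Then we may choose $v_0\ne-e_0$ so that the point $o=[v_0+e_0]\in\cp^2$ lies neither on $E$ nor on the images of $\Theta_\infty$ and $H$.
With this choice $\Theta_0$ has no zeros. As a map to $\cp^2$ it takes the value $o$ only at $z=0$, where it is an immersion.

\begin{lem}\label{truncate}
If $\ell(x)\ge1$, then
\begin{equation}\label{trunc}
|f-F|\lesssim e^{3ax^2-2a\ell(x)^2}.
\end{equation}
The polynomial $f$ defines a map $\cp^1\to\cp^2$ of degree $d$ that is birational onto its image.
\end{lem}

\begin{proof}
The Cauchy inequalities on the boundary circles of $\An$ give
$|F_k|\lesssim1$ for $k<0$ and $|F_k|\lesssim e^{ad^2/3-2akd/3}$ for $k>d$.
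Summing geometric series, we see that for $\ell(x)\ge 1$ the two discarded tails are $O(1)$ and
$O\big(e^{3ax^2-3a(d/3-x)^2}\big)$. By \eqref{term} the second bound also holds for the term with $v_\infty$.
Finally, $|v_0+v_1z|\lesssim e^{ax^2}$. This proves \eqref{trunc}.

For $0\le k\le d$ the Cauchy inequality on the circle $x=k/3$ and \eqref{Fclose} give
$$
|F_k-q^{k^2/6}e_k|\le e^{-3d}\,|q^{k^2/6}| .
$$
Let $d\to\infty$ in a fixed residue class modulo $3$. Then $f$ converges to $\Theta_0$ on compact subsets of $\C$, uniformly in $p$ and $u$.
Likewise, $f/(q^{d^2/6}z^d)$ converges to $\Theta_\infty$ as a function of $\zeta=q^{-d/3}/z$.

Fix a large constant $\ell_0$. By \eqref{Fclose} and \eqref{trunc}, on the annulus $\ell(x)\ge\ell_0$ the vector $f$ does not vanish,
and its image in $\cp^2$ is so close to $E$ that it avoids a neighborhood of $o$. The rest of $\cp^1$ consists of two
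discs of fixed size in the coordinates $z$ and $\zeta$, on which $f$ is close to $\Theta_0$ and $\Theta_\infty$.
Thus $f$ has no base points, including $z=\infty$, and so it has degree $d$.
Furthermore, the point $f(0)$ has no other preimage, and $f$ is an immersion at $0$. Hence $f$ is not a multiple cover.
\end{proof}

Consider the smaller annulus $\An_0=\{\ell(x)\ge d^{3/4}\}$. There \eqref{Gbound} and \eqref{PG} give
$2a\ell^2-P\ge\frac a2d^{3/2}-O(d)$. Combining this with \eqref{Fclose} and \eqref{trunc}, we obtain on $\An_0$
\begin{equation}\label{middle}
|f-\theta|\le e^{-2d}\,e^{3ax^2},\qquad|s(f)-Q|\le e^{-3d}\,e^{9ax^2-P(x)} .
\end{equation}

Let $i\in I$. By \eqref{Qsize}, \eqref{middle} and Rouch\'e's theorem, $s(f)$ has exactly one zero $z_i$
within distance $e^{-2d}$ of $b_i$. It is simple and depends continuously on $u$.
The point $f(z_i)\in E$ is at distance $O(e^{-2d})$ from $\theta(b_i)$. Hence it is the image in $E$ of
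$$
\zeta_i\exp\big(u_i+\varepsilon_i(u)\big),
$$
where $\varepsilon_i$ is a continuous function with $|\varepsilon_i|\le e^{-d}$.
By Brouwer's theorem the map $u\mapsto-\varepsilon(u)$ of the polydisc $\{|u_i|\le1/d,\ i\in I\}$ to itself has a fixed point.
From now on $u$ is this fixed point, so that
$$
f(z_i)=p_i^*\quad\text{for all }i\in I .
$$
We label the remaining points of the divisor $f^*E$ arbitrarily by the indices outside $I$.
This gives a labelled curve satisfying conditions (1) and (2) of Proposition \ref{spiral}.

\subsection{The test form}
It remains to verify condition (3). The function
$$
\sigma=\cos2\pi x-\cos2\pi(x\circ\conj)
$$
on $E$ changes sign under $\conj$, and so does the form $\omega$. The cohomology class of $dx$ vanishes only on the multiples of $\gamma$,
and $\conj_*\gamma$ is not one of them. So $x\circ\conj$ restricts to each circle $|z|=\mathrm{const}$
as an affine map to $\R/\Z$ of non-zero degree. Therefore
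\begin{equation}\label{mean}
\text{the mean value of $\sigma$ on the circle $x=\mathrm{const}$ is $\cos2\pi x$.}
\end{equation}

Fix a smooth function $\chi$ supported inside $J$, with $0\le\chi\le1$ and $\int\chi\ge|J|/2$.
Denote by $J_d$ and $J'_d$ the intervals $J$ and $J'$ dilated $d$ times.
On $J_d$ we have $P'=\kappa d+O(1)$ by \eqref{PG}. So the formula
$$
P(x)\mapsto\chi(x/d)\cos2\pi x,\qquad x\in J_d,
$$
defines a function supported inside $P(J_d)$, with Lipschitz constant at most $7/(\kappa d)$.
Smoothing it, we get a smooth function $\psi$ supported in $P(J_d)$ such that
\begin{equation}\label{psi}
|\psi|\le1,\qquad|\psi'|\le\frac7{\kappa d},\qquad
\big|\psi(P(x))-\chi(x/d)\cos2\pi x\big|\le\frac1d\ \ \text{on }J_d .
\end{equation}

Let $\pr$ be the nearest point projection of a tubular neighborhood of $E$ onto $E$. It commutes with $\conj$. Put
$$
\varphi=\psi(\rho)\,\pr^*(\sigma\omega).
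$$
On the support of $\psi(\rho)$ the depth is of order $d^2$. So this support is a compact subset of the tubular neighborhood, disjoint from $E$.
Since $\conj^*\varphi=\varphi$, we obtain a test form, and $|\varphi|=O(1)$. Furthermore,
$$
d\varphi=\psi'(\rho)\,d\rho\wedge\pr^*(\sigma\omega).
$$
As $e^{-\rho}|d\rho|$ is bounded, \eqref{psi} gives $\|\varphi\|\le K_2/d$. The constant $K_2$ depends only on $E$, $\gamma$ and $\kappa$, and not on $\delta$.

Let us compute $\int f^*\varphi$. Consider the annulus $\An_1=\{\ell(x)\ge d^{3/4}+1\}$.
By \eqref{middle} and the Cauchy inequalities, on $\An_1$ the maps $f$ and $\theta$ to $\cp^2$ are $e^{-d}$-close in the $C^1$-topology.
The map $\theta$ covers $E$, which has area $3\pi$, once on each unit interval of $x$. So $f|_{\An_1}$ has area $\pi d-O(d^{3/4})$.
Since $f$ has total area $\pi d$, the complement of $\An_1$ contributes $O(d^{3/4})$ to the integral.

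The discs of radius $1/d$ around the points $b_i$ contribute $O(1/d)$ to the integral over $\An_1$.
On the rest of $\An_1$, formulas \eqref{Qsize} and \eqref{middle} give $\rho(f(z))=P(x)+O(\log d)$, and hence
$$
\psi(\rho(f(z)))=\psi(P(x))+O\Big(\frac{\log d}d\Big).
$$
Using \eqref{mean} we find that
\begin{align*}
\int f^*\varphi&=\int_{\An_1}\psi(P(x))\,\sigma\,\omega+O(d^{3/4})\\
&=\int_0^{d/3}\psi(P(x))\cos2\pi x\,dx+O(d^{3/4}).
\end{align*}

If $\psi(P(x))\ne0$, then by \eqref{PG} the value $g(x/d)$ is within $O(1/d)$ of $g(J)$.
By the choice of $g$, the point $x$ is then within $O(1)$ of $J_d\cup J'_d$.
By \eqref{psi}, the contribution of $J_d$ to the last integral is
$$
\int\chi(x/d)\cos^22\pi x\,dx+O(1)=\frac d2\int\chi+O(1)\ge\frac{|J|}4\,d-O(1).
$$
The contribution of all other points is at most $|J'|\,d+O(1)=|J|\,d/100+O(1)$ in absolute value.
Therefore $\int f^*\varphi\ge c\,d$ for large $d$, with $c=|J|/5$.
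This completes the proofs of Proposition \ref{spiral} and Theorem \ref{main}.\qed

\end{document}
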